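\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}
\title{Finding the polygon representation of near-minimum cuts\\ in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum cuts of a weighted graph are described by a cactus, which has linear size and can be built in near-linear time. For cuts within a factor $1+\eps$ of the minimum, where $\eps<1/5$, the corresponding object is the polygon representation of Bencz\'ur (FOCS'95). It has been open whether this representation can be built even in time $\tO(n^2)$. We give a randomized algorithm that builds it in time $O(m\log^4 n)$ for every $\eps<1/5$, on a graph with $n$ vertices and $m$ edges. The polygons and the positions of all atoms are output in $O(n)$ words. The diagonals, of which there may be $\Theta(n^2)$, can be tested and listed in $O(\log n)$ time each.

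We also determine how many bits are needed to describe the $(1+\eps)$-near minimum cuts exactly, without access to the graph. The answer is $\widetilde\Theta(n^{4/3})$ for every fixed $0<\eps<1/2$ and $\widetilde\Theta(n^2)$ for every fixed $\eps>1/2$.

The main tool is a family of $O(n\log n)$ near-minimum cuts, computable in near-linear time, such that every other near-minimum cut is obtained by intersecting two crossing members of the family.
\end{abstract}

\section{Introduction}

Let $G$ be a connected weighted graph with $n$ vertices, $m$ edges and minimum cut weight $\lambda$. The minimum cuts of $G$ are well understood. Karger \cite{Kar00} showed how to find one in near-linear time, and a linear time algorithm has recently been announced \cite{GH26}. All of them together are described by a cactus of size $O(n)$ \cite{DKL76}, which can also be constructed in near-linear time \cite{KP09,HHS24}.

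Much less is known about the family $\cB_\eps$ of cuts of weight at most $(1+\eps)\lambda$. For $\eps<1/5$ its structure is given by the \emph{polygon representation} of Bencz\'ur \cite{Ben95,Ben97} and Bencz\'ur and Goemans \cite{BG08}. One groups the cuts into the connected components of the crossing relation. Each component partitions the vertices into \emph{atoms}, the maximal sets that none of its cuts splits, and the components fit together in a tree that we call the \emph{crossing tree}. A component with at least two cuts is called \emph{proper}, and is drawn as a convex polygon with one diagonal for each cut. Some atoms lie in a cyclic order along the boundary. Unlike in a cactus, there can also be \emph{inside} atoms, such as the hub of a wheel with light spokes. This representation underlies recent progress on the traveling salesperson problem \cite{OSS11,KKO21} and on thin trees \cite{KOY26}.

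The fastest construction known so far is Bencz\'ur's, with running time $O(n^{2(1+\eps)})$ \cite[Section 6.3]{Ben97}. He remarked that it seemed hard to find even the partition of the vertices induced by $\cB_\eps$ in time $\tO(n^2)$. Apers, Gawrychowski and Lee \cite{AGL21} solved that subproblem. For $\eps\le 1/16$ they compute this partition, and the closely related partition of Kawarabayashi and Thorup \cite{KT19}, in time $O(m\log^5 n)$. They state as an open question whether the polygon representation itself can be built in time $\tO(n^2)$ when $\eps>0$.

There is a similar gap for space. The polygon representation has quadratic size, because it lists its diagonals. To our knowledge, neither a subquadratic exact description of $\cB_\eps$ nor a lower bound separating it from the cactus was known for general weighted graphs.

\subsection{Our results}

We construct the polygon representation in near-linear time, for all $\eps<1/5$.

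\begin{theorem}\label{thm:main}
Let $G$ be a connected weighted graph and $0\le\eps<1/5$. There is a randomized algorithm with running time $O(m\log^4 n)$ that with high probability outputs the following.
\begin{enumerate}
\item The crossing tree of $\cB_\eps$. It specifies the cuts that cross no other cut, and the atoms of every proper component.
\item For every proper component, the cyclic order of its outside atoms and, for each inside atom $a$, a list of seven outside atoms. Every cut of the component puts $a$ with the majority of its list.
\item A data structure that decides in time $O(\log n)$ whether two corners of a polygon are joined by a diagonal, and that lists all diagonals in time $O((n+|\cB_\eps|)\log n)$.
\end{enumerate}
Items 1 and 2 occupy $O(n)$ words. Item 1 can be computed in the same time for every fixed $\eps<1/2$.
\end{theorem}

The output is combinatorial: it tells on which side of each diagonal each atom lies, and does not include coordinates. As $|\cB_\eps|=O(n^2)$ \cite{HW96}, the total time is $\tO(n^2)$ even if every diagonal is written out, which answers the question above. The majority rule in item 2 appears to be new as a structural statement.

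The data structure in item 3 has size $\tO(m)$. Our second result shows that no structure of size $\tO(n)$ can replace it, and identifies the correct exponent. Let $b_\eps(n)$ be the least number of bits that suffices to encode $\cB_\eps$ for all connected weighted graphs on the vertex set $\{1,\dots,n\}$. The cactus shows that $b_0(n)=O(n\log n)$.

\begin{theorem}\label{thm:space}
For every fixed $0<\eps<1/2$ we have $b_\eps(n)=\Omega(n^{4/3})$ and $b_\eps(n)=O(n^{4/3}\log^3 n)$. For every fixed $\eps>1/2$ we have $b_\eps(n)=\Omega(n^2)$ and $b_\eps(n)=O(n^2\log n)$.
\end{theorem}

Since the polygons have a description of linear size, they can be found faster still in simple graphs. In Section~\ref{sec:app} we obtain time $O(m+n\log^5 n)$ classically and $\tO(\sqrt{mn})$ with a quantum algorithm.

\subsection{Technical overview}

We cannot afford to look at all of $\cB_\eps$. The algorithm of \cite{AGL21} finds a small subfamily that induces the same partition of the vertices, and the cactus algorithms \cite{KP09,HHS24} work from a small family of minimal minimum cuts. We need a subfamily that preserves all the crossing structure. We call $\cC\subseteq\cB_\eps$ a \emph{core} if every other cut of $\cB_\eps$ is obtained by intersecting two crossing cuts of $\cC$.

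A small core comes from Karger's spanning trees. Suppose that a near-minimum cut contains exactly two edges $e,f$ of a tree. Keep $e$ fixed and move $f$ away from it, as far as a near-minimum cut can be found. Then start again, keeping $f$ fixed and moving $e$. The intersection of the two resulting cuts is the original one. A weight argument, in the spirit of the ``interested'' paths of Mukhopadhyay and Nanongkai \cite{MN20}, shows that each tree edge has at most seven such farthest partners.

The core is still too large to write down as vertex sets, and its cuts come from different trees. We therefore describe them all along one closed walk in a random subgraph, which every near-minimum cut crosses $O(\log n)$ times. A sweep along this walk finds the components of the crossing relation. We then insert the diagonals of the core one at a time, locating their endpoints by binary search.

For the inside atoms we use the fact, due to Bencz\'ur and Goemans, that at least six diagonals are needed to surround one. We go around the atom greedily with diagonals of the core and record the first seven stopping points. Their majority turns out to be correct for all cuts of the component, including those outside the core.

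For Theorem~\ref{thm:space} we use that the weights of 2-respecting cuts form Monge matrices \cite{MN20}. Comparing the entries of a Monge matrix with a threshold is like comparing points with pseudolines. The exponent $4/3$ is the one from the Szemer\'edi--Trotter theorem.

\section{Preliminaries}

\paragraph*{Graph notation}
The graph $G=(V,E,w)$ is connected. In the algorithms, weights are positive integers that fit in $O(1)$ machine words. In Section~\ref{sec:space} they are positive reals. Let $d(S)$ be the total weight of the edges leaving $S\subseteq V$. A \emph{cut} is a bipartition $\{S,\bar S\}$ of $V$ into two non-empty \emph{shores}, and its weight is $d(S)$. It is \emph{trivial} if one shore is a single vertex. We write $\cB=\cB_\eps$ and $\beta=(1+\eps)\lambda$. Unless stated otherwise, $\eps$ is at most a constant smaller than $1/2$.

\paragraph*{Crossing cuts}
A cut \emph{splits} a set if both shores meet the set, and a shore \emph{avoids} a set if it is disjoint from it. The \emph{quadrants} of two cuts are the four intersections of a shore of one with a shore of the other. The cuts \emph{cross} if all quadrants are non-empty. The \emph{cross graph} of a family of cuts joins each crossing pair. Its components are either single \emph{isolated} cuts or \emph{proper} components. The \emph{atoms} of a family are the maximal vertex sets that no member splits.

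The next two lemmas are standard, and we prove them for completeness.

\begin{lemma}\label{lem:atom}
Let $\cK$ be a family of cuts with a connected cross graph. If a cut $X$ crosses no member of $\cK$, then a shore of $X$ is contained in an atom of $\cK$.
\end{lemma}
\begin{proof}
For every $Y\in\cK$ choose a shore $X_Y$ of $X$ that lies in a shore of $Y$. If $Y$ and $Y'$ cross then $X_Y=X_{Y'}$, since otherwise a shore of $Y$ and a shore of $Y'$ would cover $V$. Thus all the $X_Y$ are equal, and no member of $\cK$ splits this shore.
\end{proof}

Let $\Lambda$ consist of the isolated cuts of $\cB$ and of the cuts $\{a,\bar a\}$, where $a$ is an atom of a proper component. Fix a vertex $r$, and call the shore of a cut that avoids $r$ its \emph{lower} shore. The nodes of the \emph{crossing tree} are $V$ and the lower shores of $\Lambda$. The parent of a node is its smallest proper superset, and each vertex $v$ is mapped to the smallest node $\phi(v)$ containing it.

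\begin{lemma}\label{lem:tree}
The crossing tree is well defined and has at most $2n$ nodes. Its edges correspond to the cuts of $\Lambda$, and those of weight at most $\beta$ are the isolated cuts of $\cB$. For each proper component $\cK$ there is a node whose incident edges correspond to the atoms of $\cK$. No vertex is mapped to this node, and distinct components have distinct nodes.
\end{lemma}
\begin{proof}
Let $a$ be an atom of a proper component $\cK$. No cut of $\cK$ crosses $\{a,\bar a\}$. By Lemma~\ref{lem:atom}, neither does any cut that crosses no member of $\cK$. It follows first that no cut of $\cB$ crosses a cut of $\Lambda$, and then that no two cuts of $\Lambda$ cross. So the lower shores form a laminar family, which gives the first two claims.

Let $a_0$ be the atom of $\cK$ containing $r$. By Lemma~\ref{lem:atom} every node lies inside an atom of $\cK$ or contains $\bar a_0$. Hence the children of $\bar a_0$ are exactly the other atoms, and they partition it. Finally, both shores of a cut in a proper component contain at least two atoms of that component. By Lemma~\ref{lem:atom}, two proper components therefore cannot have the same atoms.
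\end{proof}

In particular, the proper components have at most $4n$ atoms in total.

\paragraph*{The polygon representation}
We call the vertices of a polygon \emph{corners} and its edges \emph{walls}.

\begin{theorem}[\cite{Ben95,BG08}]\label{thm:BG}
Let $\eps<1/5$ and let $\cK$ be a proper component of $\cB$. There is a convex polygon, with one straight diagonal for each cut of $\cK$, and a placement of the atoms of $\cK$ in the cells formed by these diagonals, such that the following hold.
\begin{enumerate}
\item[(P1)] Each diagonal separates the atoms in the same way as its cut.
\item[(P2)] The cell next to each wall contains an atom, and distinct walls give distinct atoms. These are the \emph{outside} atoms, and the others are \emph{inside} atoms.
\item[(P3)] Each inside atom is strictly separated from each corner by some diagonal.
\end{enumerate}
\end{theorem}

Property (P3) expresses the convention of \cite{BG08} that an atom is inside only when a cycle of cuts surrounds it. It can also be imposed directly. If it fails, the cell of the atom touches the corner, and replacing the corner by a very short wall makes the atom outside.

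The \emph{arc} of a shore is the open part of the boundary on that shore's side of the diagonal. It does not include the endpoints of the diagonal.

\begin{lemma}\label{lem:two}
If two shores of cuts in $\cK$ intersect, then they share an outside atom. In particular, two cuts of $\cK$ cross iff their diagonals cross in the interior of the polygon.
\end{lemma}
\begin{proof}
Each region into which one or two diagonals divide the polygon contains a wall. Now apply (P1) and (P2).
\end{proof}

\paragraph*{Heavy path decomposition}
The edges of an $n$-vertex tree can be partitioned in linear time into \emph{heavy paths}, such that any path in the tree meets $O(\log n)$ of them \cite{ST83}. We number the edges so that each heavy path is an interval, in its natural order. Every path in the tree is then a union of $O(\log n)$ intervals, which can be found in time $O(\log n)$.

\paragraph*{Algorithmic preliminaries}
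A cut \emph{2-respects} a spanning tree if it is crossed by at most two edges of the tree.

\begin{theorem}[\cite{KS96}]\label{thm:count}
For an integer $t\ge1$, a connected weighted graph on at most $n$ vertices has at most $n^{2t}$ cuts of weight at most $t$ times the minimum.
\end{theorem}

\begin{theorem}[{\cite[Sections 2 and 4]{Kar00}}; see also \cite{CQ17}]\label{thm:trees}
For fixed $\eps<1/2$, a randomized algorithm with running time $O(m\log^4 n)$ finds, with high probability, the value $\lambda$ and $O(\log n)$ spanning trees such that every cut of $\cB$ 2-respects one of them.
\end{theorem}

Theorem~\ref{thm:trees} is often stated for one small value of $\eps$. It holds up to $1/2$ because a fractional tree packing of value close to $\lambda/2$ crosses each cut of $\cB$ at most $3-\Omega(1)$ times on average.

\section{Data structures}

We use the usual binary tree over an array, in which every node stores a pending addend and the minimum of its subtree.

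\begin{lemma}[folklore]\label{lem:array}
An array of $O(n)$ numbers can be maintained, in time $O(\log n)$ per operation, under adding a number to an interval, reading an entry, and finding the first or last entry of an interval that is at most a given value. By path copying, all earlier versions remain available for queries.
\end{lemma}

Next we give all cuts of $\cB$ short descriptions in a common coordinate system.

\begin{lemma}\label{lem:walk}
Given $\lambda$, in time $O(m\log n)$ we can find a closed walk $v_0,v_1,\dots,v_\ell$ with $\ell\le2m$ that, with high probability, visits every vertex and has the following properties.
\begin{enumerate}
\item[(W1)] Every cut of $\cB$ is crossed by $O(\log n)$ steps of the walk.
\item[(W2)] If a shore of a cut of $\cB$ is divided into two non-empty parts, then some step of the walk goes between the parts.
\end{enumerate}
\end{lemma}
\begin{proof}
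Form $H$ by keeping each edge $e$ independently with probability $\min\{1,c\,w(e)\ln n/\lambda\}$, for a large constant $c$. The walk is an Euler tour of $H$ with every edge doubled. Since $|\cB|\le n^4$, a Chernoff bound and a union bound give (W1).

Let $J$ be an induced subgraph of $G$ whose minimum cut is at least $\lambda/4$. A cut of $J$ of weight $x$ has no edge in $H$ with probability at most $n^{-cx/\lambda}$. By Theorem~\ref{thm:count}, the probability that $H[V(J)]$ is disconnected is at most $\sum_{t\ge1}n^{2(t+1)}n^{-ct/4}=n^{-\Omega(c)}$. This applies to $J=G$. It also applies to $J=G[S]$ for a shore $S$ of a cut of $\cB$, because the weight between two parts $A,A'$ of $S$ is
\[
\tfrac12\bigl(d(A)+d(A')-d(S)\bigr)\ge\tfrac12(1-\eps)\lambda>\lambda/4 .
\]
A union bound over $S$ gives (W2).
\end{proof}

From now on we fix such a walk and take $r=v_0$. The \emph{switch list} of a cut is the sorted list of the steps that cross it. It determines the cut, and describes each shore as a union of intervals of positions in the walk. By merging switch lists we can find, in time $O(\log n)$, which intersections of the shores of two or three cuts of $\cB$ are non-empty.

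To find atoms we use hashing, as in \cite{AL21}. The \emph{signature} of a vertex with respect to a family of cuts is the set of members whose lower shore contains the vertex. Give each cut a random string of $\Theta(\log n)$ bits, and let the \emph{fingerprint} of a signature be the XOR of the strings of its members. We only ever compare polynomially many signatures, which do not depend on these strings. So with high probability distinct signatures have distinct fingerprints.

\begin{lemma}\label{lem:meet}
Given cuts whose switch lists have total length $L$, their atoms can be found with high probability in time $O(L\log n)$. The atoms are output as unions of at most $L+1$ intervals in total.
\end{lemma}
\begin{proof}
The steps in the lists break the walk into at most $L+1$ intervals. Sweep over them, updating the fingerprint once for each list entry, and group the intervals by fingerprint.
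\end{proof}

\section{A core of the near-minimum cuts in near-linear time}\label{sec:core}

\begin{definition}[core]
A family $\cC\subseteq\cB$ is a \emph{core} if every cut of $\cB\setminus\cC$ has a shore that is a quadrant of two crossing cuts of $\cC$.
\end{definition}

The main result of this section is the following.

\begin{theorem}\label{thm:core}
For fixed $\eps<1/2$, with high probability we can compute in time $O(m\log^4 n)$ a core $\cC$ of $O(n\log n)$ cuts given by their switch lists, a spanning forest of the cross graph of $\cC$, and the crossing tree of $\cB$.
\end{theorem}

We first check that a core retains the components of $\cB$.

\begin{lemma}\label{lem:core}
Let $\cC$ be a core. For a proper component $\cK$ of $\cB$ write $\cK'=\cK\cap\cC$.
\begin{enumerate}
\item Every cut of $\cK\setminus\cK'$ has a shore that is a quadrant of two crossing cuts of $\cK'$. Hence $\cK$ and $\cK'$ have the same atoms.
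\item The families $\cK'$ are exactly the proper components of $\cC$. A cut that is isolated in $\cC$ is isolated in $\cB$.
\item An isolated cut of $\cB$ that is not in $\cC$ has a shore that is an atom of a proper component.
\end{enumerate}
\end{lemma}
\begin{proof}
For $X\in\cC$ let $g(X)=\{X\}$. For $X\in\cB\setminus\cC$ let $g(X)$ be a crossing pair from $\cC$ having a shore of $X$ as a quadrant. We claim that
\begin{equation}\label{eq:lift}
\text{a cut that crosses $X$ also crosses a member of $g(X)$.}
\end{equation}
This is trivial for $X\in\cC$. Otherwise, a cut that crosses neither member of $g(X)$ has a shore inside one of their quadrants, by Lemma~\ref{lem:atom}. Such a cut does not cross $X$.

Every $X\in\cK$ is crossed by a cut of $\cK$, so \eqref{eq:lift} gives $g(X)\subseteq\cK'$. This proves item 1 and shows that $|\cK'|\ge2$. If $X,Y\in\cK$ cross, then by two applications of \eqref{eq:lift} a member of $g(X)$ crosses a member of $g(Y)$. Thus the cross graph of $\cK'$ is connected, and item 2 follows.

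For item 3, let $S$ be the shore that is a quadrant of $g(X)$, and let $\cK$ be the component containing $g(X)$. Then $S$ is a union of atoms of $\cK$, and $\bar S$ contains at least three atoms. By Lemma~\ref{lem:atom}, $S$ is a single atom.
\end{proof}

\subsection{Far partners}

Fix a spanning tree $T$. For $e\in E(T)$ let $C_e$ be the set of edges of $G$ whose path in $T$ contains $e$. For distinct $e,f\in E(T)$ let $M(e,f)$ be the vertex set of the component of $T-\{e,f\}$ that touches both edges. The edges leaving $M(e,f)$ form the symmetric difference of $C_e$ and $C_f$, so
\begin{equation}\label{eq:cost}
\cost(e,f):=d(M(e,f))=w(C_e)+w(C_f)-2w(C_e\cap C_f).
\end{equation}
Call $f$ a \emph{partner} of $e$ if $\cost(e,f)\le\beta$. As seen from $e$, the part of $T$ \emph{beyond} $f$ is the component of $T-f$ that does not contain $e$. A partner $f$ of $e$ is \emph{far} if no partner of $e$ lies beyond $f$.

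Let $\cC_T$ consist of the cuts of $\cB$ crossed by exactly one edge of $T$, together with the cuts with shore $M(e,f)$ where $f$ is a far partner of $e$.

\begin{lemma}\label{lem:quadrant}
A cut of $\cB$ that 2-respects $T$ either belongs to $\cC_T$ or has a shore that is a quadrant of two crossing cuts of $\cC_T$.
\end{lemma}
\begin{proof}
Suppose the cut is not in $\cC_T$. Then it has a shore $M(e,f)$, where neither edge is a far partner of the other. So $e$ has a far partner $f'$ beyond $f$, and $f$ has a far partner $e'$ beyond $e$. The edges $e',e,f,f'$ lie in this order on a path of $T$.

The set $M(e,f')$ consists of $M(e,f)$ and a non-empty set of vertices beyond $f$. Similarly, $M(e',f)$ consists of $M(e,f)$ and a non-empty set of vertices beyond $e$. Neither contains the vertices beyond $f'$. Hence the two cuts cross, and $M(e,f')\cap M(e',f)=M(e,f)$.
\end{proof}

\begin{lemma}\label{lem:seven}
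Every $e\in E(T)$ has at most seven far partners. Consequently, the partners of $e$ lie on $O(\log n)$ heavy paths.
\end{lemma}
\begin{proof}
Let $f$ be a partner of $e$. Since $w(C_e),w(C_f)\ge\lambda$, equation \eqref{eq:cost} gives
\[
w(C_e\cap C_f)\ge\tfrac12\bigl(w(C_e)-\eps\lambda\bigr)>w(C_e)/4 .
\]
Every edge of $C_f$ has an endpoint beyond $f$, and the parts beyond distinct far partners are disjoint. So the sum of $w(C_e\cap C_f)$ over the far partners is at most $2w(C_e)$, and there are fewer than eight of them. Every partner lies on the path from $e$ to a far partner, which gives the second claim.
\end{proof}

The sweep in the next proof follows Bhardwaj, Lovett and Sandlund \cite{BLS20}.

\begin{lemma}\label{lem:far}
The cuts of $\cC_T$ and their switch lists can be computed in time $O(m\log^3 n)$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:array} on an array $A$ indexed by $E(T)$ in heavy path order. Adding $w(h)$ along the tree path of every $h\in E$ gives $A[f]=w(C_f)$. This identifies the cuts of $\cB$ crossed by one tree edge.

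Now let $e$ run through $E(T)$ in order, maintaining $A[f]=w(C_f)-2w(C_e\cap C_f)$. The tree path of an edge $h\in E$ consists of $O(\log n)$ intervals. When $e$ enters one of them we subtract $2w(h)$ on all of them, and when it leaves we undo this. The total time is $O(m\log^3 n)$.

By \eqref{eq:cost}, an edge $f\ne e$ is a partner of $e$ iff $A[f]\le\beta-w(C_e)$. We find the first partner, then the last partner on the same heavy path, then the first partner after that heavy path, and so on. By Lemma~\ref{lem:seven} this takes $O(\log n)$ queries and produces $O(\log n)$ candidates. Every far partner is a candidate, because if $f$ lies between two partners on a heavy path then one of them is beyond $f$. The far partners are therefore the candidates with no other candidate beyond them. We find them in time $O(\log^2 n)$ with constant-time ancestor tests.

Each shore of a cut of $\cC_T$ is a union of $O(1)$ intervals in a preorder of $T$. View each step of the walk as a point in the plane, whose coordinates are the preorder numbers of its two ends. A switch list is then obtained from $O(1)$ rectangle reporting queries. A range tree is built in time $O(m\log n)$, and by (W1) it answers each of these queries in time $O(\log^2 n)$.
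\end{proof}

\subsection{Components of the cross graph}

Ordering sets by size to detect overlaps is an idea of Dahlhaus \cite{Dah00}. Together with (W2), it reduces our problem to a sweep of the kind used for intersection graphs of axis-parallel objects \cite{IA83}.

\begin{lemma}\label{lem:forest}
Given distinct cuts of $\cB$ whose switch lists have total length $L$, a spanning forest of their cross graph can be computed in time $O(L\log n)$.
\end{lemma}
\begin{proof}
Let $S_1,S_2,\dots$ be the lower shores, sorted by the number of positions of the walk that they contain. Let $i<j$. Both shores avoid $r$, and $S_j\not\subseteq S_i$. So the two cuts cross iff the $j$th cut splits $S_i$. By (W2), this happens iff some step crosses the $j$th cut and has both ends in $S_i$.

We sweep over the steps, and call $i$ \emph{active} when the current step has both ends in $S_i$. There are $O(L)$ activations and deactivations. We keep the active indices in a search tree, divided into \emph{blocks} that are contiguous in sorted order. A second search tree holds the smallest index of each block. The invariant is that the members of a block are connected by the edges output so far. A newly active index forms a block of its own, possibly dividing an old block in two.

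Suppose the current step is in the switch list of cut $j$. For each block whose smallest index $i$ is less than $j$ we output the edge $\{i,j\}$, and we then merge all these blocks. This preserves the invariant, and connects $j$ to every active index below $j$. Thus the output is a subgraph of the cross graph with the same components.

An activation increases the number of blocks by at most two. An event that outputs $t\ge1$ edges decreases it by $t-1$. So $O(L)$ edges are output, in total time $O(L\log n)$, and we return a spanning forest of them.
\end{proof}

\subsection{Core algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Take the trees of Theorem~\ref{thm:trees} and the walk of Lemma~\ref{lem:walk}. Let $\cC$ be the union of the families $\cC_T$, with duplicates removed by sorting the switch lists. It is a core by Lemma~\ref{lem:quadrant}, has $O(n\log n)$ cuts by Lemma~\ref{lem:seven}, and is found in time $O(m\log^4 n)$ by Lemma~\ref{lem:far}. Its switch lists have total length $L=O(n\log^2 n)$.

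Apply Lemma~\ref{lem:forest} to $\cC$, and Lemma~\ref{lem:meet} to each proper component. By Lemma~\ref{lem:core}, the resulting atoms and the isolated cuts of $\cC$ give all of $\Lambda$. Their lower shores are described by $O(L)$ intervals in total.

These shores form a laminar family, so two of them are equal iff they have the same first position and the same number of positions. After removing duplicates, we sweep along the walk and keep the chain of shores containing the current position in a search tree ordered by size. This gives the parent of every node and the map $\phi$, in time $O((m+L)\log n)$. The weights of the cuts of $\Lambda$ are found in time $O(m)$ by lowest common ancestors and subtree sums, as in \cite[Lemma 5.1]{Kar00}.
\end{proof}

\section{Polygon representation algorithm}\label{sec:polygon}

In this section $\eps<1/5$. Fix a proper component $\cK$ and a polygon for it as in Theorem~\ref{thm:BG}. The algorithm knows $\cK'=\cK\cap\cC$, a spanning tree of its cross graph, and its atoms. We show how to recover the polygon from these, up to reflection. We begin by transferring (P3) to the core.

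\begin{lemma}\label{lem:avoid}
Let $a$ be an inside atom, and let $S$ be a shore of a cut of $\cK$ that avoids $a$. Then $S$ is contained in a shore of a cut of $\cK'$ that avoids $a$, or is the union of two such shores that share an outside atom. Consequently, every corner lies in the arc of a shore of a cut of $\cK'$ that avoids $a$.
\end{lemma}
\begin{proof}
The first claim is clear if the cut is in $\cK'$. Otherwise, by Lemma~\ref{lem:core}, $S$ or $\bar S$ equals $U\cap U'$ for shores $U,U'$ of two crossing cuts of $\cK'$. In the first case one of $U,U'$ avoids $a$. In the second case $S=\bar U\cup\bar U'$, and these shores share an outside atom by Lemma~\ref{lem:two}. In both cases the arc of $S$ is covered by the arcs of the one or two shores, so the last claim follows from (P3).
\end{proof}

\subsection{Outside atoms}

Regard the boundary of the polygon as a circle and the diagonals of $\cK'$ as chords. Where several chords end at one corner, move their endpoints slightly apart so that these chords do not cross. Call the result the \emph{diagram} of $\cK'$. In this subsection, arcs are taken in the diagram. By Lemma~\ref{lem:two}, two chords cross iff their cuts do. Two distinct non-crossing cuts have exactly one pair of disjoint shores, and the closures of the arcs of these shores are disjoint.

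We place the chords in the order of the spanning tree, as Fulkerson and Gross \cite{FG65} do for the consecutive ones property. Their method obtains positions from the sizes of intersections. Here the unknown inside atoms distort these sizes, so we use comparisons instead.

\begin{lemma}\label{lem:compare}
Let $X,W,Z\in\cK'$ be distinct, with $X$ crossing $W$, and let $p$ be an endpoint of $W$. Given the shore of $X$ whose arc contains $p$, we can find in time $O(\log n)$ the shore of $Z$ whose arc contains $p$.
\end{lemma}
\begin{proof}
We first find which intersections of shores of the three cuts are non-empty. There are three cases.

If $W$ and $Z$ do not cross, let $B$ be the shore of $Z$ that is disjoint from a shore of $W$. Then $p$ is not in the arc of $B$.

If $W$ crosses $Z$ but $X$ does not, let $A$ and $B$ be the disjoint shores of $X$ and $Z$ respectively. Their arcs are disjoint, and each contains one endpoint of $W$. So $p$ is in the arc of $B$ iff it is not in the arc of $A$.

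Finally, suppose the three cuts cross pairwise. Record the position of a point relative to $X,W,Z$ by a pattern in $\{0,1\}^3$. The six endpoints come from distinct corners, so each of the six intervals of the circle between them contains an outside atom. Opposite intervals have complementary patterns. This gives three complementary pairs of patterns in which both members are realized by vertices. The fourth pair has a member that no vertex realizes, because three lines divide the plane into at most seven regions. We can therefore identify the fourth pair, say $(x,y,z)$ and $(1-x,1-y,1-z)$.

The two intervals next to $p$ have patterns that differ only in the middle coordinate, and neither is in the fourth pair. Hence, if $p$ has first coordinate $x$, its last coordinate is $1-z$. Otherwise its last coordinate is $z$.
\end{proof}

\begin{lemma}\label{lem:outside}
In time $O(|\cK'|\log^2 n)$ we can find, with high probability, the outside atoms of $\cK$, their cyclic order, and the interval of outside atoms in each shore of each cut of $\cK'$.
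\end{lemma}
\begin{proof}
We first construct the diagram. The cyclic sequence of endpoints is kept in a balanced search tree with ranks, and for each chord we record which arc belongs to which shore. We start with two crossing chords, whose diagram is unique up to reflection. The other chords are inserted in an order in which each has a neighbor in the spanning tree that is already present.

Let $Z$ be the next chord and $Y$ its neighbor. For any endpoint $p$ already present, we can decide in time $O(\log n)$ which arc of $Z$ contains it. Indeed, the chord $W$ of $p$ has a crossing neighbor $X$ that is present, the current diagram tells us which arc of $X$ contains $p$, and Lemma~\ref{lem:compare} applies. As $p$ moves from one endpoint of $Y$ to the other along either arc of $Y$, the answer changes exactly once. Two binary searches thus locate the endpoints of $Z$ and label its arcs, in time $O(\log^2 n)$.

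Call an interval between consecutive endpoints of the finished diagram a \emph{gap}. Its signature is the set of cuts of $\cK'$ for which it lies in the arc of the lower shore. Distinct gaps have distinct signatures. Otherwise a segment joining them would cross no chord and have chords on both sides, although the cross graph is connected.

An outside atom has the signature of the gap containing it. We claim that an inside atom $a$ has the signature of no gap. If a gap contains an outside atom, this holds because $\cK$ and $\cK'$ have the same atoms. Any other gap lies between two endpoints that were moved apart from a single corner. By Lemma~\ref{lem:avoid}, that gap is in the arc of a shore that avoids $a$.

It therefore suffices to compute the fingerprints of all gaps in one pass around the diagram, and to match them with the fingerprints of the atoms.
\end{proof}

\subsection{Inside atoms}

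We return to arcs in the polygon. The next lemma is the bound on the length of cycles from \cite{Ben95,BG08}, in the form that we need.

\begin{lemma}\label{lem:six}
Let $S_1,\dots,S_k$ be shores of cuts of $\cK$ that avoid an inside atom $a$. If their arcs cover all corners, then $k\ge6$.
\end{lemma}
\begin{proof}
An arc containing a corner contains the interiors of both adjacent walls, so the arcs cover the whole boundary. We may assume the cover is minimal. If $k\le2$, then $\bar S_1$ and $\bar S_k$ share $a$ but no outside atom, contrary to Lemma~\ref{lem:two}. So $k\ge3$. In a minimal cover of a circle by open arcs no point lies in three arcs, and the arcs can be numbered cyclically so that consecutive ones meet.

Let the \emph{type} of a vertex $v$ be $\{i:v\in S_i\}$, and let $V_I$ be the set of vertices of type $I$. Consecutive arcs share a wall, so each of the $k$ types $\{i,i+1\}$ occurs. The empty type occurs in $a$. Moreover,
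\[
\sum_{i=1}^k d(S_i)\ \ge \sum_{|I|\text{ even}} d(V_I).
\]
To see this, consider an edge whose ends have types $I\ne I'$. It is counted $|I\triangle I'|\ge1$ times on the left. It is counted twice on the right only if both types have even size, and then $|I\triangle I'|\ge2$. We conclude that $k(1+\eps)\lambda\ge(k+1)\lambda$. Thus $k\eps\ge1$, and $k>5$.
\end{proof}

Number the outside atoms $0,\dots,s-1$ in cyclic order, and extend the numbering periodically to all integers. The outside atoms of a shore then form an interval of integers, defined up to translation by multiples of $s$.

Fix an inside atom $a$. Let $\mathcal I_a$ contain the intervals, with all their translates, of the shores of cuts of $\cK'$ that avoid $a$. Let $R(y)$ be the largest right end of an interval of $\mathcal I_a$ whose left end is at most $y$. The function $R$ is non-decreasing. By Lemma~\ref{lem:avoid} some interval contains both $y$ and $y+1$, so $R(y)>y$. Define
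\[
y_0=0,\qquad y_{i+1}=R(y_i)\quad(0\le i\le4),\qquad y_6=\min\{R(y_5),s\}.
\]
The outside atoms $y_0,\dots,y_6$, taken with multiplicity, are the \emph{witnesses} of $a$.

\begin{lemma}\label{lem:majority}
A shore of a cut of $\cK$ contains $a$ iff it contains at least four witnesses of $a$. The witnesses of all inside atoms can be found in time $O(|\cK'|\log^2 n)$.
\end{lemma}
\begin{proof}
For each $i\le5$, one interval of $\mathcal I_a$ contains $[y_i,y_{i+1}]$. If $y_5\ge s$, then five arcs would cover all corners, contrary to Lemma~\ref{lem:six}. Hence $0=y_0<y_1<\dots<y_6\le s$. Extend the sequence in both directions by $y_{i+7}=y_i+s$.

It suffices to show that a shore $S$ avoiding $a$ contains at most three witnesses. Suppose it contains four. Then a translate $I$ of its interval contains $[y_i,y_{i+3}]$ for some $0\le i\le6$.

Suppose $i\le3$. By Lemma~\ref{lem:avoid}, $I$ is contained in one interval of $\mathcal I_a$ or in the union of two intersecting ones. Since $y_i\in I$, this gives $\max I\le R(R(y_i))=y_{i+2}<y_{i+3}$, a contradiction.

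Suppose $i\ge4$. Then $I$ contains $[y_i,y_{i-4}+s]$, and four intervals of $\mathcal I_a$ cover the corners between $y_{i-4}$ and $y_i$. So the arcs of five shores avoiding $a$ cover all corners, contrary to Lemma~\ref{lem:six}.

To compute the witnesses, we sweep over the intervals of the walk given by Lemma~\ref{lem:meet} for $\cK'$. For each cut of $\cK'$ we keep the interval of outside atoms of the shore that avoids the current atom. Its two translates with left end in $[-s,s)$ are stored in a search tree ordered by left end, whose nodes record the largest right end below them. Each entry of a switch list causes $O(1)$ updates. When we first meet an inside atom, we evaluate $R$ six times. In total there are $O(|\cK'|\log n)$ operations, each taking time $O(\log n)$.
\end{proof}

\subsection{Diagonals}

Let corner $p$ be the one between the outside atoms $p-1$ and $p$. Treat an outside atom as its own witness seven times. For $0\le p<q<s$, let $S(p,q)$ be the union of the atoms that have at least four witnesses among the outside atoms $p,\dots,q-1$.

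\begin{lemma}\label{lem:diag}
Corners $p<q$ are joined by a diagonal iff $2\le q-p\le s-2$ and $d(S(p,q))\le\beta$. Given items 1 and 2 of Theorem~\ref{thm:main}, the data structure of item 3 can be built in time $O(m\log^2 n)$.
\end{lemma}
\begin{proof}
A diagonal is crossed by another one, so it has at least two walls on each side. By Lemma~\ref{lem:majority}, a diagonal joining $p$ and $q$ has the shore $S(p,q)$. Conversely, under the stated conditions $S(p,q)$ defines a cut of $\cB$ with at least two atoms in each shore. By Lemma~\ref{lem:atom} it crosses a cut of $\cK$, so it belongs to $\cK$. Its outside atoms force its diagonal to join $p$ and $q$.

Next we construct, for all proper components together, the graphs $G_\cK$ obtained from $G$ by contracting the atoms of $\cK$. An edge $\{u,v\}$ appears in $G_\cK$ iff the path from $\phi(u)$ to $\phi(v)$ in the crossing tree passes through the node of $\cK$. It then joins the atoms of the two tree edges that the path uses there. Take a heavy path decomposition of the crossing tree. At all but $O(\log n)$ of its interior nodes, the path uses the edges to the parent and to the heavy child. We add the edge explicitly to $G_\cK$ at the exceptional nodes. The remaining edges of $G_\cK$ are parallel, and we merge them into one. Its weight is found by subtraction, since the total weight leaving each atom is known. The resulting graphs have $O(m\log n)$ edges in total.

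Consider an edge $\{a,b\}$ of $G_\cK$. The witnesses of $a$ and $b$ divide the range of $p$, and the range of $q$, into at most 15 intervals. Whether the edge leaves $S(p,q)$ depends only on which intervals contain $p$ and $q$. Hence, for $p<q$, the matrix of values $d(S(p,q))$ is a sum of $O(|E(G_\cK)|)$ weighted rectangles. We sweep over $p$ and maintain the current row by Lemma~\ref{lem:array}, keeping all versions. This takes time $O(m\log^2 n)$ over all components. Testing a pair of corners takes one query. Listing takes one query per corner and one per diagonal.
\end{proof}

\subsection{The full algorithm}

\begin{algorithm}[H]
\caption{Polygon representation}\label{alg:main}
\textbf{Input:} A connected weighted graph $G$ and $0\le\eps<1/5$.\\
\textbf{Output:} Items 1--3 of Theorem~\ref{thm:main}.
\begin{algorithmic}[1]
\State Find a core $\cC$, a spanning forest of its cross graph, and the crossing tree (Theorem~\ref{thm:core}).
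\ForAll{proper components $\cK'$ of $\cC$}
\State Find the outside atoms and their cyclic order (Lemma~\ref{lem:outside}).
\State Find the witnesses of each inside atom (Lemma~\ref{lem:majority}).
\EndFor
\State Build the data structure for the diagonals (Lemma~\ref{lem:diag}).
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run Algorithm~\ref{alg:main}. Randomness is used only in Theorem~\ref{thm:trees}, in Lemma~\ref{lem:walk} and for the fingerprints, and all three succeed with high probability. In that case the output is correct by Lemma~\ref{lem:core} and the results cited in the algorithm.

Step 1 takes time $O(m\log^4 n)$ and works for every fixed $\eps<1/2$. The loop takes time $O(|\cC|\log^2 n)=O(n\log^3 n)$, and the last step takes time $O(m\log^2 n)$. We abort a run that exceeds these bounds. Items 1 and 2 occupy $O(n)$ words by Lemma~\ref{lem:tree}.
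\end{proof}

\section{The size of an exact representation}\label{sec:space}

In this section we prove Theorem~\ref{thm:space}. Here $\eps>0$ is any fixed constant.

\subsection{Upper bounds}

The next proof adapts the construction of optimal cuttings from the levels of a line arrangement \cite[Chapter 4]{Mat02}.

\begin{lemma}\label{lem:encode}
Let $A$ be a real matrix with at most $N\ge2$ rows and at most $N$ columns. Suppose that the difference of any two rows, and of any two columns, is a monotone sequence. For any $\beta$, the set of positions with $A[i,j]\le\beta$ can be encoded in $O(N^{4/3}\log N)$ bits.
\end{lemma}
\begin{proof}
Let $\pi_j$ order the rows by their entries in column $j$, with ties broken by index. Pass from $\pi_j$ to $\pi_{j+1}$ by swapping adjacent rows that are in the wrong order. By monotonicity, each pair of rows is swapped at most once in the whole process. The entries of column $j$ that are at most $\beta$ form a prefix of $\pi_j$, say of length $k_j$. So a matrix with $a$ rows and $b$ columns has a \emph{basic encoding} by $O(a^2+b)$ integers. It consists of $\pi_1$, the list of swaps and, for each column $j$, the value $k_j$ and the number of swaps preceding it.

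Let $q=\lceil N^{2/3}\rceil$. A swap has \emph{level} $t$ if it exchanges positions $t$ and $t+1$. Some residue class of levels modulo $q$ carries at most $N^2/q\le N^{4/3}$ swaps, which we call \emph{special}. These levels divide the positions into $O(N^{1/3})$ \emph{strips} of at most $q$ positions each. Assign column $j$ to the strip containing position $\max\{k_j,1\}$.

We store the strip of each row in $\pi_1$ and the list of special swaps, each given by the names of its two rows. For each column we store its strip and the number of special swaps preceding it. From this we know the strip of every row in $\pi_j$. Rows below the strip of column $j$ have entries at most $\beta$, and rows above it do not.

It remains to handle the rows inside that strip. For each strip, list in order of occurrence its columns and the special swaps on its two borders. Cut this list greedily into pieces with at most $q$ swaps and at most $\lceil N^{1/3}\rceil$ columns. Over all strips there are $O(N^{2/3})$ pieces. At most $2q$ rows visit the strip during a piece. We store their names, and the basic encoding of the \emph{transpose} of the submatrix formed by these rows and the columns of the piece. This takes $O(N^{2/3})$ integers per piece. In total we have stored $O(N^{4/3})$ integers of $O(\log N)$ bits.
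\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:space}]
Let $\eps<1/2$. We store $O(\log n)$ trees as in Theorem~\ref{thm:trees}. For each tree we store the edges $e$ with $w(C_e)\le\beta$, and we encode the partner relation as follows.

Suppose that $e_a,\dots,e_1,f_1,\dots,f_b$ lie in this order on a path of the tree. Let $P_1\supseteq\dots\supseteq P_a$ be the vertex sets beyond the $e_i$ as seen from $f_1$. Let $Q_1\supseteq\dots\supseteq Q_b$ be those beyond the $f_j$ as seen from $e_1$. By \eqref{eq:cost},
\[
\cost(e_i,f_j)=d(P_i)+d(Q_j)-2w(P_i,Q_j),
\]
where $w(P,Q)$ is the weight between $P$ and $Q$. For $i<i'$, row $i$ minus row $i'$ is a constant minus $2w(P_i\setminus P_{i'},Q_j)$, which is monotone in $j$. The same holds for columns, so Lemma~\ref{lem:encode} applies.

We cover all partner pairs by such matrices. Given two distinct heavy paths, divide each at its vertex nearest to the other. Any two resulting parts, one from each path, lie on a common path of the tree. We keep only the edges that have a partner on the other heavy path. For pairs within one heavy path, we take the matrix of its first half against its second half and recurse on both halves.

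By Lemma~\ref{lem:seven}, each edge occurs in $O(\log n)$ matrices. Their dimensions are at most $n$ and sum to $O(n\log n)$. So Lemma~\ref{lem:encode} uses $O(n^{4/3}\log^2 n)$ bits per tree, including the names of the rows and columns. This proves the first upper bound.

Now let $\eps$ be any constant. There is a fractional packing of spanning trees of value $\lambda/2$ (see \cite{Kar00}). A random tree from it crosses a given cut of $\cB$ at most $4(1+\eps)$ times with probability at least $1/2$. By Theorem~\ref{thm:count}, some $O(\log n)$ trees therefore define a list of $n^{O(1)}$ cuts that contains $\cB$. We store these trees and one minimum cut $S^*$. A listed cut with shore $S$ is in $\cB$ iff $d(S)-(1+\eps)d(S^*)\le0$, which is a linear inequality in the $\binom n2$ weights. A system of $P$ homogeneous linear inequalities in $D$ variables has at most $(P+1)^D$ patterns of truth values, by the Sauer--Shelah lemma. So $O(n^2\log n)$ bits identify the pattern.
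\end{proof}

\subsection{Lower bounds}

The \emph{mixed differences} of an $N\times N$ matrix $A$ are the numbers
\[
D[i,j]=A[i,j]-A[i+1,j]-A[i,j+1]+A[i+1,j+1],\qquad 1\le i,j<N .
\]
Consider a cycle formed by two paths $u_0,\dots,u_N$ and $v_0,\dots,v_N$, with $u_0=v_0$ and $u_N=v_N$. For $1\le i,j\le N$ let $S_{ij}=\{u_0,\dots,u_{i-1},v_0,\dots,v_{j-1}\}$.

\begin{lemma}\label{lem:realize}
Suppose all mixed differences of $A$ are negative. For all large $Q$ we can weight the cycle and add chords of positive weight so that $d(S_{ij})=2Q+A[i,j]$ for all $i,j$. The edges of the cycle have weight $Q\pm O(1)$, where the constant depends only on $A$.
\end{lemma}
\begin{proof}
For $1\le i,j<N$ add the chord $\{u_i,v_j\}$ with weight $-D[i,j]/2$. It leaves $S_{i'j'}$ iff exactly one of $i'>i$ and $j'>j$ holds. The indicator matrix of this event has mixed difference $-2$ at $(i,j)$ and $0$ elsewhere. Thus $A$ minus the total contribution of the chords has no non-zero mixed difference, and so its entries have the form $a_i+b_j$. Give $\{u_{i-1},u_i\}$ weight $Q+a_i$ and $\{v_{j-1},v_j\}$ weight $Q+b_j$.
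\end{proof}

The first lower bound perturbs the incidences of a point-line configuration independently. Fox, Pach and Suk \cite{FPS24} used this idea to count intersection graphs of pseudo-segments.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:space}]
There are $N$ points $(x_j,y_j)$ and $N$ lines $y=\sigma_ix+c_i$ with $\Omega(N^{4/3})$ incidences \cite[Chapter 4]{Mat02}. After a generic projective transformation we may assume that $x_1<\dots<x_N$ and $\sigma_1<\dots<\sigma_N$. The matrix with entries $y_j-\sigma_ix_j-c_i$ has $\Omega(N^{4/3})$ zeros. Its mixed differences are $-(\sigma_{i+1}-\sigma_i)(x_{j+1}-x_j)<0$.

Choose any subset of the zeros and replace them by a positive number so small that the mixed differences stay negative. Apply Lemma~\ref{lem:realize} to the resulting matrix $A$, and attach a new vertex to $u_N$ by an edge of weight $2Q/(1+\eps)$. Every cut other than the one around the new vertex contains at least two edges of the cycle. So for large $Q$ we have $\lambda=2Q/(1+\eps)$ and $\beta=2Q$. Then $S_{ij}$ defines a cut of $\cB$ iff $A[i,j]\le0$, and hence $\cB$ determines the chosen subset. This gives $2^{\Omega(N^{4/3})}$ different families on $2N+1$ vertices.

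For $\eps>1/2$ take $A[i,j]=(i-j)^2+z_{ij}$, with arbitrary $z_{ij}\in\{0,1/2\}$. Its mixed differences are at most $-1$. Apply Lemma~\ref{lem:realize}, and add a third path from $u_0$ to $u_N$ whose edges have weights $Q-k^2$ for $k=0,\dots,N-1$. Attach a new vertex to $u_N$ by an edge of weight $3Q/(1+\eps)$. Every other cut has weight at least $2Q-O(1)$, and $3/(1+\eps)<2$. So for large $Q$ we have $\beta=3Q$. Extend $S_{ij}$ along the third path up to the edge with $k=|i-j|$. The resulting cut has weight $3Q+z_{ij}$, so it is in $\cB$ iff $z_{ij}=0$. This gives $2^{N^2}$ different families on $3N$ vertices.

For other values of $n$, attach the remaining vertices to $u_N$ by edges of weight greater than $\beta$.
\end{proof}

\section{Applications}\label{sec:app}

We first record a by-product of the core, and then use it to speed up the construction in simple graphs.

\subsection{The KT partition}

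The $(1+\eps)$-\emph{KT partition} of $G$ consists of the atoms of the family of non-trivial cuts of $\cB_\eps$.

\begin{corollary}\label{cor:KT}
For fixed $\eps<1/2$, the $(1+\eps)$-KT partition can be computed with high probability in time $O(m\log^4 n)$.
\end{corollary}
\begin{proof}
Crossing cuts are non-trivial. So the non-trivial cuts of a core have the same atoms as the non-trivial cuts of $\cB_\eps$. Apply Theorem~\ref{thm:core} and Lemma~\ref{lem:meet}.
\end{proof}

\subsection{Classical and quantum algorithms for simple graphs}

We follow the scheme used for minimum cut in \cite{RSW18,AL21,AGL21}, which needs two known results. First, a weighted graph preserving all cuts of a simple graph up to a factor $1\pm1/100$ can be found with high probability. Classically this takes time $O(m)$ and gives $O(n\log n)$ edges \cite{FHHP19}. A quantum algorithm in the adjacency list model takes time $\tO(\sqrt{mn})$ and gives $\tO(n)$ edges \cite{AdW22}. Second, in a simple graph of minimum degree $\delta$, only $O(n)$ edges cross some non-trivial cut of weight at most $\lambda+\delta/2$ \cite{RSW18}.

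\begin{corollary}
For a connected simple graph and $\eps<1/5$, the output of Theorem~\ref{thm:main} can be computed with high probability in time $O(m+n\log^5 n)$. It can also be computed by a quantum algorithm, in the adjacency list model of \cite{AL21}, in time $\tO(\sqrt{mn})$.
\end{corollary}
\begin{proof}
Compute a sparsifier $F$, and find its $(5/4)$-KT partition by Corollary~\ref{cor:KT}. Let $G'$ be obtained from $G$ by contracting the parts. Since $\frac65\cdot\frac{101}{99}<\frac54$, all non-trivial cuts of $\cB_\eps(G)$ survive in $G'$. Since $\frac54\cdot\frac{101}{99}\lambda<\lambda+\delta/2$, the graph $G'$ has $O(n)$ edges. We find these edges by a scan in time $O(m)$, or by repeated Grover search in time $\tO(\sqrt{mn})$.

Now $\lambda$ is the smaller of $\delta$ and the minimum cut of $G'$, so we can compute $\beta$. If $G'$ has a cut of weight at most $\beta$, we apply Theorem~\ref{thm:main} to $G'$ with this threshold. Otherwise we start from a tree with one node. Only trivial cuts of $G$ can be missing. These cross no cut, so we add them as leaves of the crossing tree.
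\end{proof}

\section{Discussion}

Near-minimum cuts with $\eps<1/5$ can be organized in essentially the same time as minimum cuts. They differ from minimum cuts in the space they need. The polygons take $O(n)$ words, but deciding which diagonals are present takes $\widetilde\Theta(n^{4/3})$ bits in the worst case. The value $\eps=1/2$ is identified in \cite{AGL21} as the limit of methods based on 2-respecting cuts. Theorem~\ref{thm:space} shows that the family of cuts itself changes there, as its description length jumps to quadratic.

We do not know $b_\eps(n)$ at exactly $\eps=1/2$, where our proofs give $\Omega(n^{4/3})$ and $O(n^2\log n)$. We also leave open whether the polygon representation can be built deterministically in near-linear time, and whether its diagonals can be counted exactly in near-linear time.

\end{document}
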